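\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
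\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\title[Uniqueness for quasilinear PDEs with critical data]{Necessary and sufficient conditions for uniqueness of weak solutions to quasilinear PDEs with critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the scalar, scale-invariant, autonomous parabolic equations on $\R^n$ whose bounded solutions are determined by critical initial data. For bounded data, and under a completeness condition, uniqueness holds if and only if a change of the unknown puts the equation in divergence form. For bounded, uniformly continuous data it holds if and only if the obstruction to such a change has locally bounded variation. In all other cases some datum has a continuum of solutions. In particular, uniqueness for bounded data fails for $\partial_t u=a(u):\nabla^2u$ with any smooth, bounded, elliptic $a$ that is not a scalar function times a constant matrix.
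\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\ge1$ and let $O\subseteq\R$ be an open interval. This article is about the Cauchy problem
\begin{equation}\label{eq:Q}\tag{Q}
\partial_tu-\Div(a(u)\nabla u)=c(u)\nabla u\cdot\nabla u,\qquad u(0)=u_0,
\end{equation}
on $(0,\infty)\times\R^n$. The following assumption is in force throughout.

\begin{assumptionA}
The functions $a$ and $c$ map $O$ to the symmetric $n\times n$ matrices, and:
\begin{enumerate}
\item (Ellipticity) $a(y)$ is positive definite for every $y\in O$.
\item (Regularity of the diffusion) $a$ is locally Lipschitz.
\item (Natural growth) $c$ is Borel measurable and locally bounded.
\end{enumerate}
\end{assumptionA}

\begin{example}[Scale-invariant equations]
The choice $c=0$ gives the equation in divergence form. The choice $c=-a'$ gives the equation in non-divergence form
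\begin{equation}\label{eq:ND}\tag{ND}
\partial_tu=a(u):\nabla^2u=\sum_{i,j}a_{ij}(u)\,\partial_i\partial_ju,\qquad u(0)=u_0 .
\end{equation}
In fact, \eqref{eq:Q} covers every parabolic equation $\partial_tu=F(u,\nabla u,\nabla^2u)$ with smooth $F$ that is invariant under $u\mapsto u(r^2t,rx)$. To see this, differentiate the identity $F(y,r\xi,r^2X)=r^2F(y,\xi,X)$ twice at $r=0$.
\end{example}

The spaces $\L^\infty(\R^n)$ and $\BUC(\R^n)$ are critical for this scaling. For equations in divergence form, with coefficients that may also depend on $(t,x)$, Auscher and Bechtel~\cite{AB} proved that bounded weak solutions with data in $\BUC(\R^n)$ are unique. They asked for conditions that give uniqueness for data in $\L^\infty(\R^n)$. Our aim is to find out, for each of the two spaces, exactly which equations~\eqref{eq:Q} have this property. We use their notion of solution.

\begin{definition}[Bounded weak solutions]
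A measurable function is \emph{admissible} if it takes its values in a compact subset of $O$. A \emph{bounded weak solution} to~\eqref{eq:Q}, or \emph{solution} for short, is an admissible function $u$ on $(0,\infty)\times\R^n$ with $\nabla u\in\L^2_\loc$ that satisfies the equation in the sense of distributions and has $u(t)\to u_0$ in $\mathcal D'(\R^n)$ as $t\to0$. We say that $u_0$ has a \emph{continuum of solutions} if, for some $t_*>0$, the values $u(t_*,0)$ of its solutions cover a non-empty open interval.
\end{definition}

Every admissible datum has a solution (Proposition~\ref{prop:existence}). Uniqueness is governed by the matrix
\begin{equation}\label{eq:b}
b\coloneqq c-\frac{\tr c}{\tr a}\,a ,
\end{equation}
which is the part of $c$ that no change of the unknown can remove. For a unit vector $e\in\R^n$ we also define $\beta_e$ and an increasing function $\Phi_e\in\Cont^{1,1}_\loc(O)$, unique up to affine maps, by
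\begin{equation}\label{eq:Phi}
\beta_e\coloneqq\frac{ce\cdot e}{ae\cdot e},\qquad \Phi_e''=\beta_e\Phi_e',\qquad \Phi_e'>0 .
\end{equation}
Call~\eqref{eq:Q} \emph{complete} if $\Phi_e(O)=\R$ for all $e$. When $O=\R$, this holds for~\eqref{eq:ND} with bounded $a$, and also whenever $a$ is uniformly elliptic and $c$ is integrable.

These are our two main results.

\begin{theorem}[Bounded data]\label{thm:Loo}
Suppose that~\eqref{eq:Q} is complete. Then the following are equivalent:
\begin{enumerate}[(i)]
\item (Uniqueness) Every admissible $u_0\in\L^\infty(\R^n)$ has exactly one solution.
\item (Structure) $b=0$ almost everywhere.
\item (Conservation law) For some $\Phi\in\Cont^{1,1}_\loc(O)$ with $\Phi'>0$, the substitution $v=\Phi(u)$ turns~\eqref{eq:Q} into an equation $\partial_tv-\Div(\tilde a(v)\nabla v)=0$.
\end{enumerate}
If they fail, then there is a datum that takes only two values, is constant outside a bounded set, and has a continuum of solutions. All data in an $\L^\infty$-neighbourhood of it have a continuum of solutions as well.
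\end{theorem}

\begin{theorem}[Uniformly continuous data]\label{thm:BUC}
The following are equivalent, whether or not~\eqref{eq:Q} is complete:
\begin{enumerate}[(i)]
\item (Uniqueness in $\BUC$) Every admissible $u_0\in\BUC(\R^n)$ has exactly one solution.
\item (Uniqueness in $\VMO$) Every admissible $u_0\in\VMO(\R^n)$ has exactly one solution.
\item (Structure) $b\in\BV_\loc(O)$.
\end{enumerate}
If they fail, then there is $y_*\in O$ such that, for every $\delta>0$, some $u_0\in y_*+\Cont_{\mathrm c}(\R^n)$ with $\|u_0-y_*\|_\infty\le\delta$ has a continuum of solutions. Each of them is uniformly continuous on $[0,\infty)\times\R^n$.
\end{theorem}

In non-divergence form, both answers depend only on the normalized matrix $\hat a\coloneqq a/\tr a$.

\begin{corollary}[Non-divergence form]\label{cor:ND}
Let $a$ be bounded, locally Lipschitz and positive definite on $O=\R$. Solutions to~\eqref{eq:ND} are classical for $t>0$, and smooth if $a$ is smooth.
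\begin{enumerate}[(a)]
\item They are unique for all $u_0\in\L^\infty(\R^n)$ if and only if $\hat a$ is constant.
\item They are unique for all $u_0\in\BUC(\R^n)$ if and only if $\hat a'\in\BV_\loc(\R)$, that is, if and only if the entries of $\hat a$ are differences of convex functions.
\end{enumerate}
\end{corollary}

\begin{example}[Two equations in the plane]\label{ex:plane}
Consider
\[
\partial_tu=\partial_1^2u+(2+\varphi(u))\,\partial_2^2u .
\]
For $\varphi=\sin$, a two-valued datum has a continuum of bounded solutions, all smooth for $t>0$. Next, let $\varphi(y)=\sum_{k\ge1}4^{-k}\sin(2^ky)$. This function is $\Cont^{1,\alpha}$ for all $\alpha<1$, and $\varphi'$ is nowhere differentiable. Now even a datum in $\BUC(\R^2)$ has a continuum of solutions. So the uniqueness theorem of~\cite{AB} is false in non-divergence form, and so is the comparison principle for bounded, uniformly continuous viscosity solutions.
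\end{example}

We place these results among earlier ones. Regular data are treated by Ladyzhenskaya, Solonnikov and Ural'tseva~\cite[Ch.~V]{LSU}. For Lipschitz $a$ and $c$, Koch and Lamm~\cite{KL} obtain well-posedness for data of small local oscillation, in a class of solutions with small scale-invariant gradient bounds. Sufficient structure conditions for uniqueness under quadratic growth go back to Barles and Murat~\cite{BM} and Kobylanski~\cite{Ko}. The implication (iii)$\Rightarrow$(i) in Theorem~\ref{thm:Loo} belongs to the classical $\L^1$-theory, see~\cite{CD,CP}, and we do not claim it as new. What is new is the necessity in both theorems, and the sufficiency of bounded variation in place of Lipschitz continuity. Non-uniqueness from large critical data is known for systems, such as the harmonic map heat flow~\cite{GGM} and the Navier--Stokes equations~\cite{CoP}. We know of no earlier example for a scalar equation of the form~\eqref{eq:Q}.

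The mechanism is as follows. A solution that depends only on $t$ and $x\cdot e$ conserves the average of $\Phi_e(u)$. Hence a datum made of fine stripes with normal $e$ quickly relaxes to a mean of its values, taken in the coordinate $\Phi_e$. If $b\ne0$, this coordinate depends on $e$, and a suitable composition of such means can \emph{amplify} a change in one of its arguments. We nest infinitely many of these compositions at smaller and smaller scales. A parameter inserted at the finest scale then disappears from the datum in the limit, but not from the solution. If no amplifying composition exists, then a certain extremal function is concave in every coordinate $\Phi_e$. Used globally, this concavity forces $b=0$. Used locally, it forces $b\in\BV_\loc$.

Several ingredients have relatives elsewhere. Nonlinear averaging of oscillating data is studied in~\cite{KiL}. Constructions with infinitely many scales lead to non-uniqueness in~\cite{Na} and~\cite{CoP}. The duality between laminates and concave functions is familiar from the calculus of variations~\cite{Mu}, and convex functions play a similar role for the uniqueness of martingales on manifolds~\cite{Ke}. Our use of bounded variation is an analytic version of the local time argument for one-dimensional diffusions~\cite{LG}.

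\begin{remark}[Regularity does not select a solution]
Every solution obeys the maximum principle, attains its datum in $\L^2_\loc$, and satisfies both $|\nabla u|\le Ct^{-1/2}$ and a Carleson measure estimate (Proposition~\ref{prop:apriori}). In particular, all our examples have their gradients in the weighted $\mathrm Z$-spaces of~\cite{AB}. A proof of uniqueness for bounded data therefore cannot rest on these estimates alone.
\end{remark}

\begin{remark}[Completeness]
Completeness cannot be omitted from Theorem~\ref{thm:Loo}. If $a$ and $c$ are smooth and we replace $O$ by a short enough subinterval, then Proposition~\ref{prop:BV} gives uniqueness for all admissible data, whatever $b$ is.
\end{remark}

\begin{remark}[Forward--backward SDEs]
Let $a$, $u_0$ and $t_*$ belong to the second equation in Example~\ref{ex:plane}, and put $\sigma=(2a)^{1/2}$. For a planar Brownian motion $B$ with filtration $(\mathcal F_t)$, consider
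\[
X_t=\int_0^t\sigma(Y_s)\d B_s,\qquad Y_t=\mathbb E[u_0(X_{t_*})\mid\mathcal F_t],\qquad 0\le t\le t_* .
\]
If $u$ solves~\eqref{eq:ND}, then $\sigma(u(t_*-t,\cdot))$ is bounded, and it is Lipschitz locally uniformly in $t<t_*$. It thus defines a strong solution $X$, and It\^o's formula shows that $Y_t=u(t_*-t,X_t)$ completes it to a solution of the system. Since $Y_0=u(t_*,0)$, there is a continuum of solutions with different laws. So the uniqueness theorems of Delarue~\cite{De} and Delarue and Guatteri~\cite{DG}, for Lipschitz and H\"older terminal functions, do not extend to uniformly continuous ones. Compare~\cite{MZZ}, where uniqueness in law is deduced from a comparison principle.
\end{remark}

\subsection*{Open problems}

\begin{itemize}
\item (Incomplete equations) The proof shows that the concavity condition in Lemma~\ref{lem:alternative} is necessary for uniqueness with bounded data, also without completeness. We do not know when it is sufficient.
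\item (Moduli of continuity) If $b\notin\BV_\loc$, which moduli of continuity of $u_0$ restore uniqueness?
\item (Variable coefficients) We treat only coefficients that do not depend on $(t,x)$. Is there a similar classification when they do?
\end{itemize}

\subsection*{Notation}

The letter $I$ denotes a compact subinterval of $O$. A constant $C$ is \emph{structural} if it depends only on $n$, the length of $I$, and bounds on $I$ for $a$, $a^{-1}$, $c$ and the Lipschitz constant of $a$. From Section~\ref{sec:apriori} on, constants are structural unless we say otherwise. We put
\[
Q_r(t,x)\coloneqq(t-r^2,t]\times\B(x,r),\qquad G_t(x)\coloneqq t^{-n/2}\exp(-|x|/\sqrt t).
\]
The closed $r$-neighbourhood of $E\subseteq\R^n$ is $\mathcal N_r(E)$. A function is in $\VMO(\R^n)$ if its mean oscillation on balls tends to zero with the radius, uniformly in the centre. Membership in $\BV_\loc$ is understood up to null sets. Null sets in $O$ do not affect~\eqref{eq:Q}, because $\nabla u=0$ almost everywhere on the preimage of a null set under $u$.

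\section{Preliminaries on linear PDEs}

We begin with a variant of Lions' lemma.

\begin{lemma}[Continuity and chain rule]\label{lem:chain}
Let $u$ be bounded on $(t_0,t_1)\times\R^n$ and satisfy $\partial_tu=\Div F+f$, where $\nabla u,F\in\L^2(t_0,t_1;\L^2_\loc)$ and $f\in\L^1(t_0,t_1;\L^1_\loc)$. Then $u\in\Cont([t_0,t_1);\L^2_\loc)$, and for $H\in\Cont^{1,1}$ we have
\[
\partial_tH(u)=\Div(H'(u)F)-H''(u)F\cdot\nabla u+H'(u)f .
\]
\end{lemma}

\begin{proof}
The forward Steklov averages $u_h$ are uniformly bounded, and $u_h$, $\nabla u_h$, $F_h$, $f_h$ converge in the respective spaces. Testing the equation for $u_h-u_{h'}$ with $(u_h-u_{h'})\phi^2$, for a cut-off $\phi$, shows that $(u_h)$ is Cauchy in $\Cont([t_0,t_1);\L^2_\loc)$. The identity holds for $u_h$. It passes to the limit because $H'(u_h)\to H'(u)$ boundedly in measure on compact sets, and the gradients converge weakly.
\end{proof}

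Let $A$ be measurable, bounded and uniformly elliptic on $(0,\infty)\times\R^n$, and put $L\coloneqq\partial_t-\Div(A\nabla)$. In this section, constants depend on $n$ and on these bounds for $A$. We use the following results of Aronson~\cite{Ar}. The operator $L$ has a fundamental solution $\Gamma=\Gamma(t,x,s,z)$. It solves the adjoint equation in $(s,z)$, has $\int\Gamma\d z=1$, and satisfies
\begin{equation}\label{eq:Gauss}
0\le\Gamma\le CG_{t-s}(x-z),\qquad \Gamma\ge C^{-1}(t-s)^{-n/2}\quad\text{if }|x-z|^2\le t-s .
\end{equation}
If $w,\nabla w,f,F$ are bounded on $[s,t]\times\R^n$, $w$ is continuous and $Lw=f+\Div F$, then
\begin{equation}\label{eq:Duhamel}
w(t,x)=\int_{\R^n}\Gamma(t,x,s,z)w(s,z)\d z+\int_s^t\!\!\int_{\R^n}\bigl(\Gamma f-\nabla_z\Gamma\cdot F\bigr).
\end{equation}
Such a function $w$ that solves instead
\begin{equation}\label{eq:drift}
Lw=\Div(wB_1)+B_2\cdot\nabla w
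\end{equation}
with bounded vector fields $B_1,B_2$ is likewise the integral of $w(s)$ against a kernel between $0$ and $C'G_{t-s}(x-z)$. Here $C'$ depends in addition on bounds for $B_1$, $B_2$ and $t-s$.

We measure gradients in the following norm, which is of the type used in~\cite{KL}:
\[
[F]_T\coloneqq\sup_{t<T}\sqrt t\,\|F(t)\|_\infty+\sup_{x\in\R^n}\sup_{t<T}\Bigl(\int_0^t\!\fint_{\B(x,\sqrt t)}|F|^2\Bigr)^{1/2}.
\]
We also write
\[
Vf(t,x)\coloneqq\int_0^t\!\!\int_{\R^n}\Gamma f,\qquad WF(t,x)\coloneqq\int_0^t\!\!\int_{\R^n}|\nabla_z\Gamma|\,|F| .
\]

\begin{lemma}[Potential estimates]\label{lem:potential}
On $(0,T)\times\R^n$ we have $V(|F|^2)\le C[F]_T^2$ and $WF\le C[F]_T$.
\end{lemma}

\begin{proof}
By scaling and translation, let $(t,x)=(1,0)$. Cover $\R^n$ by balls $\B(z_j,1)$ with bounded overlap. On $(0,3/4)\times\B(z_j,2)$ we have $\Gamma\le C\exp(-|z_j|)$. Caccioppoli's inequality for the adjoint equation gives the same bound for the norm of $\nabla_z\Gamma$ in $\L^2((0,1/2)\times\B(z_j,1))$. Summing over $j$, we control the contribution of $s<1/2$ to both integrals by the second term in $[F]_T$.

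For $s>1/2$ we use $|F|\le\sqrt2\,[F]_T$. For $V$ it remains to recall that $\int\Gamma\d z=1$. For $W$, the preceding gradient bound rescales to $\int_{1-h}^{1-h/2}\int_{\R^n}|\nabla_z\Gamma|\le C\sqrt h$, which we sum over $h=2^{-k}$.
\end{proof}

\section{A priori properties and existence}\label{sec:apriori}

Let $u$ be an $I$-valued solution, and let $L$ and $\Gamma$ belong to $A=a(u)$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:chain}
LH(u)=\bigl(H'(u)c(u)-H''(u)a(u)\bigr)\nabla u\cdot\nabla u,\qquad H\in\Cont^{1,1}(I).
\end{equation}
Fix a structural $\kappa\ge1$ with $-\kappa a\le c\le\kappa a$ on $I$. Then $L\exp(\pm\kappa u)\le0$.

The next lemma is part of the classical theory. We prove the gradient bound because $c$ is only measurable.

\begin{lemma}[Interior regularity]\label{lem:interior}
The function $u$ is continuous for $t>0$. There is a structural $\alpha>0$ such that, for $0<\rho\le r<\sqrt t$,
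\[
\osc_{Q_\rho(t,x)}u\le C(\rho/r)^\alpha,\qquad |\nabla u(t,x)|\le Cr^{-1}\osc_{Q_r(t,x)}u .
\]
In particular, $\|\nabla u(t)\|_\infty\le Ct^{-1/2}$.
\end{lemma}

\begin{proof}
Continuity and the first estimate are the H\"older estimate for bounded solutions of equations with natural growth~\cite[Ch.~V, Thm.~1.1]{LSU}.

For the second estimate, scale to $r=2$ and write $Q_\rho=Q_\rho(t,x)$ and $\omega(\rho)=\osc_{Q_\rho}u$. On $Q_1$ the matrix $A$ has a structural H\"older norm. By the Schauder estimates in divergence form~\cite[Thm.~4.8]{Li}, every solution of $Lh=0$ in $Q_\rho$, $\rho\le1$, satisfies
\begin{equation}\label{eq:Schauder}
\rho\sup_{Q_{\rho/2}}|\nabla h|+\vartheta^{-1}\osc_{Q_{\vartheta\rho}}h\le C\osc_{Q_\rho}h,\qquad 0<\vartheta\le\tfrac12 .
\end{equation}
Let $h_\rho$ be the solution that equals $u$ on the parabolic boundary of $Q_\rho$. With $m=u(t,x)$, the functions $m\pm\kappa^{-1}(\exp(\pm\kappa(u-m))-1)$ are a subsolution and a supersolution for $L$. Both differ from $u$ by at most $C\omega(\rho)^2$ on $Q_\rho$. The maximum principle gives
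\begin{equation}\label{eq:approx}
|u-h_\rho|\le C\omega(\rho)^2\quad\text{on }Q_\rho .
\end{equation}
Hence $\omega(\vartheta\rho)\le C(\vartheta+\omega(\rho))\,\omega(\rho)$. Since $\omega(\rho)\le C\rho^\alpha$, there are structural $\vartheta,\rho_0$ such that $\omega(\vartheta\rho)\le\vartheta^{3/4}\omega(\rho)$ for $\rho\le\rho_0$. Thus $\omega(\rho)\le C\rho^{3/4}\omega(1)$ for all $\rho\le1$.

Now~\eqref{eq:approx} and~\eqref{eq:Schauder} yield $|\nabla(h_\rho-h_{\rho/2})|\le C\rho^{1/2}\omega(1)$ on $Q_{\rho/4}$. By summation, $|\nabla h_\rho|\le C\omega(1)$ on $Q_{\rho/2}$ for all $\rho=2^{-k}$. Using~\eqref{eq:approx} once more, the oscillation of $u(t)$ on $\B(x,\rho/2)$ is at most $C\rho\,\omega(1)$. This is the claim.
\end{proof}

For an $I$-valued datum $u_0$, put
\[
\Omega(T)\coloneqq\sup_{t<2T}\,\sup_{x\in\R^n}\,\inf_{m\in I}\,\bigl(G_t*|u_0-m|\bigr)(x).
\]
We always have $\Omega(T)\le C$. If $u_0\in\VMO(\R^n)$, then $\Omega(T)\to0$ as $T\to0$. To see this, take for $m$ the mean of $u_0$ on $\B(x,R\sqrt t)$, and let first $t\to0$ and then $R\to\infty$.

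\begin{proposition}[A priori properties]\label{prop:apriori}
An $I$-valued solution $u$ with datum $u_0$ has the following properties:
\begin{enumerate}[(a)]
\item $u(t)\to u_0$ in $\L^2_\loc(\R^n)$ as $t\to0$.
\item For all $m\in I$ and $t>0$,
\[
(u(t)-m)_+\le C\,G_t*(u_0-m)_+,\qquad (m-u(t))_+\le C\,G_t*(m-u_0)_+ .
\]
\item $[\nabla u]_T^2\le C\,\Omega(T)$ for all $T>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:interior}, we may apply~\eqref{eq:Duhamel} to $H(u)$ for $0<s<t$. For $H(y)=\cosh(\kappa(y-m))-1$ we have $0\le H(y)\le C|y-m|$ and $H'c-H''a\le-\kappa^2\exp(-\kappa|I|)\,a$ on $I$. Hence
\begin{equation}\label{eq:energy}
\int_s^t\!\!\int_{\R^n}\Gamma\,|\nabla u|^2\le C\bigl(G_{t-s}*|u(s)-m|\bigr)(x).
\end{equation}
By the lower bound in~\eqref{eq:Gauss}, $\nabla u$ is locally square integrable up to time zero. Lemma~\ref{lem:chain} now gives (a).

For $H(y)=\exp(\pm\kappa(y-m))-1$ we get $H(u(t))\le CG_{t-s}*H(u(s))_+$. On $I$, the function $H_+$ is comparable to $(\pm(y-m))_+$. Letting $s\to0$ proves (b).

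The Carleson part of (c) follows from~\eqref{eq:energy} at time $2t$, with $s\to0$, and from~\eqref{eq:Gauss}. For the other part, let $r^2=t/2$. If $(s,x')\in Q_r(t,x)$, then $G_s(x'-\cdot)\le CG_t(x-\cdot)$. So (b) and Lemma~\ref{lem:interior} give $\sqrt t\,|\nabla u(t,x)|\le C(G_t*|u_0-m|)(x)$ for all $m\in I$. We conclude with $\Omega^2\le C\Omega$.
\end{proof}

\begin{remark}[Range and continuity]\label{rem:range}
By (b), every solution with an $I$-valued datum is $I$-valued. If $u_0\in\BUC(\R^n)$, then (b) with $m=u_0(x)$ shows that $u(t)\to u_0$ uniformly. By Lemma~\ref{lem:interior}, $u$ is then uniformly continuous on $[0,\infty)\times\R^n$.
\end{remark}

\begin{lemma}[Change of the unknown]\label{lem:change}
Let $\gamma\colon O\to\R$ be Borel and locally bounded, and let $\Phi''=\gamma\Phi'$ with $\Phi'>0$. Then $u\mapsto\Phi(u)$ maps the solutions with datum $u_0$ bijectively to the solutions with datum $\Phi(u_0)$ for the coefficients on $\Phi(O)$ given by
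\[
\tilde a\circ\Phi=a,\qquad \tilde c\circ\Phi=(c-\gamma a)/\Phi' .
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:chain} to $\Phi$ and to $\Phi^{-1}$. Initial data transform as stated by Proposition~\ref{prop:apriori}(a).
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $(a_j,c_j)$ be coefficients with common structural bounds on $I$, such that $a_j\to a$ uniformly on $I$ and $c_j\to c$ in $\L^1(I)$. Let $u_j$ be $I$-valued solutions for these coefficients whose data converge to $u_0$ in $\L^1_\loc(\R^n)$. Then a subsequence converges locally uniformly on $(0,\infty)\times\R^n$ to a solution of~\eqref{eq:Q}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interior}, a subsequence converges locally uniformly to some $u$, and the gradients are locally uniformly bounded. Testing the difference of two equations with $(u_j-u_k)\phi^2$, where $\phi$ is a cut-off in $(0,\infty)\times\R^n$, gives
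\[
\iint|\nabla(u_j-u_k)|^2\phi^2\le C(\phi)\sup_{\operatorname{supp}\phi}\bigl(|u_j-u_k|+|a_j(u_j)-a_k(u_k)|\bigr).
\]
So $\nabla u_j\to\nabla u$ strongly in $\L^2_\loc$. The field $c_j(u_j)\nabla u_j$ is the row-wise divergence of $\int_{\min I}^{u_j}c_j$, and these matrices converge locally uniformly. Therefore $c_j(u_j)\nabla u_j\to c(u)\nabla u$ weakly in $\L^2_\loc$, and $u$ satisfies the equation. Finally, the bound $|u(t,x)-m|\le C(G_t*|u_0-m|)(x)$ is inherited from the $u_j$. It gives $u(t,x)\to u_0(x)$ at each Lebesgue point of $u_0$.
\end{proof}

\begin{proposition}[Existence and intermediate values]\label{prop:existence}
Every $I$-valued datum has a solution. Moreover, let $g^-,g^+$ be $I$-valued data, $t>0$ and $\ell\in\R$. Suppose that $u(t,0)<\ell$ for all solutions with datum $g^-$, and $u(t,0)>\ell$ for all solutions with datum $g^+$. Then some convex combination of $g^-$ and $g^+$ has a solution with $u(t,0)=\ell$.
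\end{proposition}

\begin{proof}
Extend $a|_I$ and $c|_I$ to $\R$ by their values at the endpoints of $I$. Mollify them, as well as the data, at scale $1/j$. By~\cite[Ch.~V, Thm.~8.1]{LSU}, each regularized problem has a classical solution that is bounded, together with its first and second spatial derivatives, on finite time intervals. It is $I$-valued. The difference of two such solutions satisfies a linear equation with bounded coefficients, whose zeroth order coefficient is bounded in terms of one of the two solutions alone. By the maximum principle, these solutions are unique and depend continuously on the datum in the uniform norm.

Lemma~\ref{lem:compact} gives the first claim. For the second, let $u_j^\sigma$ be the regularized solution for $(1-\sigma)g^-+\sigma g^+$. By Lemma~\ref{lem:compact}, we have $u_j^0(t,0)<\ell<u_j^1(t,0)$ for large $j$. Hence $u_j^{\sigma_j}(t,0)=\ell$ for some $\sigma_j\in[0,1]$. Pass to a subsequence along which $\sigma_j$ converges and apply Lemma~\ref{lem:compact} again.
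\end{proof}

\section{Uniqueness}

We apply Lemma~\ref{lem:change} with $\gamma=\tr c/\tr a$, so that $\tilde c\circ\Phi=b/\Phi'$. Since $\Phi'$ is positive and locally Lipschitz, $\tilde c$ vanishes if $b$ does, and $\tilde c\in\BV_\loc$ if $b\in\BV_\loc$. The quantity $\Omega$ changes by at most a structural factor. In this section we may therefore assume that $c$ itself has the property required of $b$.

Let $u,v$ be solutions with the same $I$-valued datum $u_0$. Put $w\coloneqq u-v$, and let $L$, $V$, $W$ belong to $A=a(v)$. Then $Lw=\Div F+f_1+f_2$, where
\begin{gather*}
F\coloneqq(a(u)-a(v))\nabla u,\\
f_1\coloneqq c(u)(\nabla u+\nabla v)\cdot\nabla w,\qquad f_2\coloneqq(c(u)-c(v))\nabla v\cdot\nabla v .
\end{gather*}

We first recall the classical $\L^1$-argument, which is short in our setting.

\begin{proposition}[Divergence form]\label{prop:L1}
If $b=0$, then every admissible datum has exactly one solution.
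\end{proposition}

\begin{proof}
Here $f_1=f_2=0$ and $|F|\le Ct^{-1/2}|w|$. The function $H(y)=(y^2+\delta^2)^{1/2}$ satisfies $0\le y^2H''(y)\le\delta$. By Young's inequality,
\[
-H''(w)(A\nabla w+F)\cdot\nabla w\le CH''(w)|F|^2\le C\delta/t .
\]
We apply Lemma~\ref{lem:chain} and let $\delta\to0$ to get
\[
\partial_t|w|\le\Div\bigl(\sgn(w)(a(u)\nabla u-a(v)\nabla v)\bigr)=\sum_{i,j}\partial_i\partial_j\int_{\min(u,v)}^{\max(u,v)}a_{ij}(y)\d y .
\]
Testing with $\phi(x)=\exp(-(1+|x|^2)^{1/2})$ gives $\frac{\mathrm d}{\mathrm dt}\int|w|\phi\le C\int|w|\phi$. Gronwall's lemma and Proposition~\ref{prop:apriori}(a) yield $w=0$.
\end{proof}

\begin{proposition}[Bounded variation]\label{prop:BV}
Let $b\in\BV_\loc(O)$. For each $I$ there is $\eps_0>0$ such that every $I$-valued datum with $\Omega(T)\le\eps_0^2$ for some $T>0$ has exactly one solution.
\end{proposition}

\begin{proof}
After changing $c$ on a null set, there is a finite measure $\nu$ with $|c(y)-c(y')|\le\nu([y,y'])$ for all $y\le y'$ in $I$. In this proof, constants may also depend on $\nu(\R)$. Suppose that $\Omega(T)\le\eps^2\le1$. Then $[\nabla u]_T+[\nabla v]_T\le C\eps$. Put
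\[
N\coloneqq\sup_{(0,T)\times\R^n}|w|,\qquad D\coloneqq\sup_{(0,T)\times\R^n}V(|\nabla w|^2)^{1/2}.
\]
Both numbers are finite by Lemma~\ref{lem:potential}. Assume that $N>0$.

\textbf{Step 1}: the term $f_2$. We claim that $V|f_2|\le C\eps^2N$ on $(0,T)\times\R^n$. The continuous function
\[
\chi(y)\coloneqq\int_\R\Bigl(2-\frac{|y-z|}{N}\Bigr)_+\d\nu(z)
\]
satisfies $\chi(y)\ge\nu([y-N,y+N])$ and $\int_\R\chi=4N\nu(\R)$. The first property gives $|f_2|\le\chi(v)|\nabla v|^2$. For $m\in I$, define $H$ by $H''=\chi$ and $H(m)=H'(m)=0$. The second property gives $|H'|\le CN$ and $0\le H(y)\le CN|y-m|$. We apply~\eqref{eq:chain} and~\eqref{eq:Duhamel} to $H(v)$ and let $s\to0$. This yields
\[
V\bigl(\chi(v)|\nabla v|^2\bigr)(t,x)\le CN\bigl(G_t*|u_0-m|\bigr)(x)+CN\,V(|\nabla v|^2)(t,x).
\]
The claim follows on taking the infimum over $m$ and using Lemma~\ref{lem:potential}.

\textbf{Step 2}: absorption. By Lemma~\ref{lem:chain},
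\[
L(w^2)=\Div(2wF)-2F\cdot\nabla w+2w(f_1+f_2)-2A\nabla w\cdot\nabla w .
\]
Since $w(s)\to0$ boundedly in $\L^2_\loc$, formula~\eqref{eq:Duhamel} gives
\[
w^2+C^{-1}V(|\nabla w|^2)\le2N\,WF+2V(|F||\nabla w|)+2N\,V(|f_1|+|f_2|).
\]
We have $[F]_T\le C\eps N$. By Lemma~\ref{lem:potential} and the Cauchy--Schwarz inequality, $WF\le C\eps N$, $V(|F||\nabla w|)\le C\eps ND$ and $V|f_1|\le C\eps D$. Together with Step~1, this gives $N^2+D^2\le C\eps(N^2+D^2)$. For $\eps=\eps_0$ small, this contradicts $N>0$. Thus $u=v$ on $(0,T]\times\R^n$.

\textbf{Step 3}: continuation. The functions $u(t)$, $t\ge T$, have a common Lipschitz constant. Taken as initial data, they therefore satisfy $\Omega(T')\le\eps_0^2$ with a common $T'>0$. We repeat the argument on successive intervals of length $T'$.
\end{proof}

\section{Laminated data}

For a unit vector $e$ and $\theta\in(0,1)$, define the mean
\[
\mu_{e,\theta}(y_0,y_1)\coloneqq\Phi_e^{-1}\bigl((1-\theta)\Phi_e(y_0)+\theta\Phi_e(y_1)\bigr),\qquad y_0,y_1\in O .
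\]
Let $\mathcal M$ be the smallest class of maps $O^3\to O$ that contains the three coordinate functions and, with $M_0$ and $M_1$, contains every $\mu_{e,\theta}(M_0,M_1)$. By induction, each $M\in\mathcal M$ is $\Cont^1$, is non-decreasing in each variable, and lies between the smallest and the largest of its arguments. Moreover, $\mathcal M$ is closed under substituting one of its elements for a variable in another.

\subsection{Realizing iterated means}

Fix $I$. We show that the flow of~\eqref{eq:Q} evaluates any $M\in\mathcal M$ to any accuracy. As uniqueness is not available, we need statements that hold for all solutions.

\begin{definition}[Patterns]
A \emph{pattern} is a finite family $S=(S_i)$ of closed, possibly empty subsets of $\R^n$ at positive distance from each other. Let $M$ be a function of variables $y=(y_i)$, with each $y_i\in I$. We say that $S$ \emph{realizes $M$ up to $\eps$}, with \emph{time} $T>0$ and \emph{range} $R>0$, if for all $y$, all $x\in\R^n$ and all $I$-valued solutions $u$,
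\begin{align*}
u(0)\ge y_i\text{ a.e.\ on }S_i\cap\B(x,R)\text{ for all }i\quad&\Longrightarrow\quad u(T,x)\ge M(y)-\eps,\\
u(0)\le y_i\text{ a.e.\ on }S_i\cap\B(x,R)\text{ for all }i\quad&\Longrightarrow\quad u(T,x)\le M(y)+\eps .
\end{align*}
\end{definition}

By scale invariance, the dilated pattern $(rS_i)$ then realizes $M$ up to $\eps$ with time $r^2T$ and range $rR$. The range can always be increased. In the proofs below we check the first implication; the second is symmetric.

\begin{lemma}[Stripes]\label{lem:stripes}
For every $\eps>0$, some pattern $(P_0,P_1)$ realizes $\mu_{e,\theta}$ up to $\eps$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:change} with $\gamma=\beta_e$. As $\Phi_e$ is bi-Lipschitz on $I$, we may assume that
\begin{equation}\label{eq:null}
c(y)e\cdot e=0\quad\text{for all }y\in O,
\end{equation}
and that the mean is $\mu=(1-\theta)y_0+\theta y_1$. Constants now refer to a fixed compact interval in $O$ that contains $I$ in its interior. For small $\eta>0$, put
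\[
K_0\coloneqq[\eta,1-\theta-\eta],\quad K_1\coloneqq[1-\theta+\eta,1-\eta],\quad P_j\coloneqq\{z:z\cdot e\in K_j+\Z\}.
\]
Let $u$ be an $I$-valued solution with $u(0)\ge y_j$ on $P_j\cap\B(x,R)$. The numbers $T$, $\tau$ and $R$ below are chosen in this order. They depend on $\eta$, but not on $u$, $x$, $y_0$ or $y_1$.

\textbf{Step 1}: a planar solution. Let $h\colon\R\to I$ be the continuous, $1$-periodic function that equals $\min I$ on $[0,1]\setminus(K_0\cup K_1)$, equals $y_j$ at the points of $K_j$ at distance at least $\eta$ from its endpoints, and is affine in between. Then $h$ has Lipschitz constant at most $C/\eta$, $\int_0^1h\ge\mu-C\eta$, and $u(0,z)\ge h(z\cdot e)$ for almost every $z\in\B(x,R)$.

Let $U$ be the solution in dimension one of
\[
\partial_tU=\partial_\xi\bigl((a(U)e\cdot e)\,\partial_\xi U\bigr),\qquad U(0)=h-\eta .
\]
It is unique by Proposition~\ref{prop:L1}, and hence periodic. Its mean $\bar U=\int_0^1h-\eta$ is conserved. The energy identity and Poincar\'e's inequality give $\|U(t)-\bar U\|_{\L^2(0,1)}\le C\exp(-t/C)$. Proposition~\ref{prop:apriori}(b), applied from time $t-1$, gives the same decay in $\L^\infty$. Fix $T\ge2$ so large that $U(T)\ge\mu-C\eta$. By~\eqref{eq:null}, $v(t,z)\coloneqq U(t,z\cdot e)$ solves the equation in~\eqref{eq:Q}.

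\textbf{Step 2}: ordering at a small time. Let $z\in\B(x,R-1)$. For almost every $z'\in\R^n$ we have $(h(z\cdot e)-u(0,z'))_+\le C|z-z'|/\eta$. Hence Proposition~\ref{prop:apriori}(b) gives
\[
u(\tau,z)\ge h(z\cdot e)-C\sqrt\tau/\eta,\qquad v(\tau,z)\le h(z\cdot e)-\eta+C\sqrt\tau/\eta .
\]
Fix $\tau\in(0,1)$ so small that $w\coloneqq u-v$ satisfies $w(\tau)\ge0$ on $\B(x,R-1)$.

\textbf{Step 3}: comparison. Since $\nabla v$ is parallel to $e$, \eqref{eq:null} also gives $c(u)\nabla v\cdot\nabla v=0$. Therefore $w$ solves~\eqref{eq:drift} with
\[
A=a(u),\qquad B_1=\frac{a(u)-a(v)}{u-v}\nabla v,\qquad B_2=c(u)(\nabla u+\nabla v),
\]
where $B_1=0$ on $\{u=v\}$. For $t\ge\tau$, both fields are bounded by $C\tau^{-1/2}$. It follows that
\[
w(T,x)\ge-C(\tau,T)\int_{|z|\ge R-1}G_{T-\tau}(z)\d z\ge-\eta
\]
if $R$ is large. Thus $u(T,x)\ge\mu-C\eta$, and we choose $\eta$ with $C\eta\le\eps$.
\end{proof}

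\begin{proposition}[Laminates]\label{prop:laminates}
For every $M\in\mathcal M$ and $\eps>0$, some pattern $(S_1,S_2,S_3)$ realizes $M$ up to $\eps$.
\end{proposition}

\begin{proof}
We use induction on the construction of $M$. If $M(y)=y_i$, take $S_i=\R^n$, the other two sets empty, $T=1$ and $R$ large, and use Proposition~\ref{prop:apriori}(b).

Now let $M=\mu_{e,\theta}(M_0,M_1)$. Let $(P_0,P_1)$ realize $\mu_{e,\theta}$ up to $\eps/2$ with time $T$ and range $R$, and let $3d$ be the distance between $P_0$ and $P_1$. Choose $\delta>0$ such that $\mu_{e,\theta}$ changes by at most $\eps/2$ on $I^2$ when each argument changes by at most $\delta$. For $j=0,1$, let $S^j$ realize $M_j$ up to $\delta$. After dilating $S^0$ and $S^1$ separately, both have range $d$ and the same time $T'$. The sets
\[
S_i\coloneqq\bigl(S_i^0\cap\mathcal N_d(P_0)\bigr)\cup\bigl(S_i^1\cap\mathcal N_d(P_1)\bigr),\qquad i=1,2,3,
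\]
form a pattern. Suppose that $u(0)\ge y_i$ on $S_i\cap\B(x,R+d)$ for all $i$. Then
\[
u(T',z)\ge\max(M_j(y)-\delta,\min I)\qquad\text{for }z\in P_j\cap\B(x,R).
\]
The property of $(P_0,P_1)$, applied to the solution $u(T'+\cdot)$, gives $u(T'+T,x)\ge M(y)-\eps$.
\end{proof}

\subsection{Amplification or concavity}

\begin{definition}[Amplifiers]
Let $p<y_*<q$ be points of $O$, and let $J=(p,q)$. Denote by $\mathcal F_J$ the set of functions $f=M(p,\cdot,q)$ with $M\in\mathcal M$. An \emph{amplifier at $y_*$ in $J$} is a function $f\in\mathcal F_J$ with $f(y_*)=y_*$ and $f'(y_*)>1$.
\end{definition}

\begin{lemma}[Alternative]\label{lem:alternative}
If there is no amplifier at $y_*$ in $J$, then there is $\psi\colon J\to(0,\infty)$ with $\psi(y_*)=1$ such that, for every unit vector $e$, the function $\psi_e\coloneqq(\Phi_e'\psi)\circ\Phi_e^{-1}$ is concave on $\Phi_e(J)$.
\end{lemma}

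\begin{proof}
For $z\in J$, put
\[
\psi(z)\coloneqq\sup\{f'(y_*):f\in\mathcal F_J,\ f(y_*)=z\}.
\]
The identity and the functions $\mu_{e,\theta}(\cdot,p)$ and $\mu_{e,\theta}(\cdot,q)$ show that $\psi(z)\in(0,\infty]$. By assumption, $\psi(y_*)=1$. If $f_0,f_1\in\mathcal F_J$, then $f=\mu_{e,\theta}(f_0,f_1)$ lies in $\mathcal F_J$ and satisfies
\[
\Phi_e'(f)f'=(1-\theta)\,\Phi_e'(f_0)f_0'+\theta\,\Phi_e'(f_1)f_1' .
\]
Evaluating at $y_*$ and taking suprema gives
\[
\psi_e((1-\theta)\xi_0+\theta\xi_1)\ge(1-\theta)\psi_e(\xi_0)+\theta\psi_e(\xi_1),\qquad\xi_0,\xi_1\in\Phi_e(J).
\]
Since $\psi_e$ is finite at the interior point $\Phi_e(y_*)$, this inequality also shows that it is finite everywhere.
\end{proof}

\begin{proposition}[Existence of amplifiers]\label{prop:amplifiers}
The following hold:
\begin{enumerate}[(a)]
\item If~\eqref{eq:Q} is complete and $b$ does not vanish almost everywhere, then at every $y_*\in O$ there is an amplifier in some $J$.
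\item If $b\notin\BV_\loc(O)$, then at some $y_*\in O$ there is an amplifier in every $J\ni y_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis. By~\eqref{eq:b} and~\eqref{eq:Phi},
\[
be\cdot e=(ae\cdot e)\sum_{i=1}^n\frac{a_{ii}}{\tr a}\,(\beta_e-\beta_{e_i}).
\]
By polarization, $b$ vanishes almost everywhere if all differences $\beta_e-\beta_{e'}$ do. Likewise, $b\in\BV_\loc(J)$ if all these differences lie in $\BV_\loc(J)$.

For (a), suppose that there is no amplifier at $y_*$ in any $J$. Normalize $\Phi_e(y_*)=0$ and $\Phi_e'(y_*)=1$, so that $\psi_e(0)=1$. If $\Phi_e(J)\supseteq(-\Lambda,\Lambda)$, then positivity and concavity give $|\psi_e(\xi)-1|\le|\xi|/\Lambda$ for $|\xi|<\Lambda$. Let $J$ exhaust $O$. By completeness we may let $\Lambda\to\infty$, so $\Phi_e'\psi\to1$ pointwise for each $e$. As $\psi$ does not depend on $e$, neither does $\Phi_e'$. Hence $\beta_e=\beta_{e'}$ almost everywhere for all $e,e'$, and $b=0$.

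For (b), choose $y_*$ such that $b$ has bounded variation in no neighbourhood of $y_*$. Suppose that there is no amplifier at $y_*$ in some $J$. On $J$ we then have $\Phi_e'/\Phi_{e'}'=\psi_e(\Phi_e)/\psi_{e'}(\Phi_{e'})$. Taking logarithmic derivatives gives
\[
\beta_e-\beta_{e'}=(\log\psi_e)'(\Phi_e)\,\Phi_e'-(\log\psi_{e'})'(\Phi_{e'})\,\Phi_{e'}'\qquad\text{a.e.\ on }J .
\]
Since $\log\psi_e$ is concave, each term on the right is the product of a monotone function and a locally Lipschitz one. So $b\in\BV_\loc(J)$, a contradiction.
\end{proof}

\section{Non-uniqueness and conclusion of the main theorems}

\subsection{The cascade}\label{sec:cascade}

Fix $I$ and $y_*\in I$. Suppose that for each $k\ge1$ we are given $M_k\in\mathcal M$, interior points $p_k,q_k$ of $I$, and $\rho_k>0$ with $y_*\pm\rho_k\in I$, such that for both signs
\begin{equation}\label{eq:expand}
\pm\bigl(M_k(p_k,y_*\pm\rho_{k+1},q_k)-y_*\bigr)>\rho_k .
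\end{equation}
Choose $\delta_k>0$ so small that $p_k\pm2\delta_k$ and $q_k\pm2\delta_k$ lie in $I$ and
\begin{equation}\label{eq:expand2}
\pm\bigl(M_k(p_k\mp2\delta_k,\,y_*\pm\rho_{k+1},\,q_k\mp2\delta_k)-y_*\bigr)>\rho_k+\delta_k .
\end{equation}
Let $S^k$ realize $M_k$ up to $\delta_k$, with time $T_k$ and range $R_k$. Let $d_k\in(0,R_k]$ be such that the three sets of $S^k$ have mutual distances at least $3d_k$. By Proposition~\ref{prop:apriori}(b), there is $\tau_k>0$ such that, for every $m\in I$, $z\in\R^n$ and every $I$-valued solution $u$,
\begin{equation}\label{eq:frozen}
u(0)\ge m\text{ a.e.\ on }\B(z,d_k)\quad\Longrightarrow\quad u(t,z)\ge m-\delta_k\text{ for }0<t\le\tau_k,
\end{equation}
and likewise for upper bounds. We dilate $S^2,S^3,\dots$ one after the other, scaling $T_k$, $R_k$, $d_k$ and $\tau_k$ accordingly, so that
\begin{equation}\label{eq:scales}
R_{k+1}\le d_k/2,\qquad T_{k+1}\le2^{-k}\min(\tau_1,\dots,\tau_k).
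\end{equation}
Then $\sum_{j>k}T_j\le\tau_k$ for all $k\ge1$. In particular, $t_*\coloneqq\sum_{k\ge1}T_k$ is finite.

Starting from $E_2^0\coloneqq\{0\}$, define compact sets
\[
E_i^k\coloneqq S_i^k\cap\mathcal N_{R_k}(E_2^{k-1}),\qquad D_i^k\coloneqq\mathcal N_{d_k}(E_i^k),\qquad i=1,2,3,\quad k\ge1 .
\]
For each $k$, the sets $D_1^k,D_2^k,D_3^k$ are disjoint. Since $R_{k+1}+d_{k+1}\le d_k$, all three sets $D_i^{k+1}$ lie in $D_2^k$. Consequently, the sets $D_1^k,D_3^k$, $k\ge1$, are pairwise disjoint, and those with $k\le K$ do not meet $D_2^K$.

\begin{proposition}[Cascade]\label{prop:cascade}
Let $g$ be an $I$-valued datum such that $|g-p_k|\le\delta_k$ on $D_1^k$ and $|g-q_k|\le\delta_k$ on $D_3^k$ for all $k$. Suppose that
\begin{equation}\label{eq:vanish}
\int_{E_2^K}\bigl(|g-y_*|+\rho_{K+1}\bigr)\d x\to0\qquad\text{as }K\to\infty .
\end{equation}
Then for every $\ell\in(y_*-\rho_1,y_*+\rho_1)$ there is a solution $u$ with datum $g$ and $u(t_*,0)=\ell$.
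\end{proposition}

\begin{proof}
Let $g_K^\pm$ be equal to $y_*\pm\rho_{K+1}$ on $E_2^K$ and to $g$ elsewhere.

\textbf{Step 1}: finitely many scales. Let $u$ be any solution with datum $g_K^+$. Put $s_k\coloneqq T_{k+1}+\dots+T_K$, so that $s_K=0$. We show by downward induction that
\begin{equation}\label{eq:induction}
u(s_k)\ge y_*+\rho_{k+1}\quad\text{on }E_2^k,\qquad k=K,\dots,0 .
\end{equation}
For $k=K$ this is the definition of $g_K^+$. Suppose that it holds for some $k\ge1$. We have $g_K^+=g$ on $D_1^k\cup D_3^k$ and $s_k\le\tau_k$. By~\eqref{eq:frozen}, or directly if $k=K$,
\[
u(s_k)\ge p_k-2\delta_k\ \text{ on }E_1^k,\qquad u(s_k)\ge q_k-2\delta_k\ \text{ on }E_3^k .
\]
If $x\in E_2^{k-1}$, then $S_i^k\cap\B(x,R_k)\subseteq E_i^k$ for all $i$. We apply the defining property of $S^k$ to the solution $u(s_k+\cdot)$ and use~\eqref{eq:expand2}. This gives
\[
u(s_{k-1},x)\ge M_k(p_k-2\delta_k,\,y_*+\rho_{k+1},\,q_k-2\delta_k)-\delta_k>y_*+\rho_k ,
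\]
which completes the induction.

Put $t_K\coloneqq T_1+\dots+T_K$. The case $k=0$ of~\eqref{eq:induction} says that $u(t_K,0)\ge y_*+\rho_1$. In the same way, every solution with datum $g_K^-$ has $u(t_K,0)\le y_*-\rho_1$.

\textbf{Step 2}: passage to the limit. By Proposition~\ref{prop:existence}, some convex combination $g_K$ of $g_K^-$ and $g_K^+$ has a solution $u_K$ with $u_K(t_K,0)=\ell$. By~\eqref{eq:vanish}, $g_K-g\to0$ in $\L^1(\R^n)$. By Lemma~\ref{lem:compact}, a subsequence of $(u_K)$ converges locally uniformly to a solution $u$ with datum $g$. Since $t_K\to t_*>0$, we have $u(t_*,0)=\ell$.
\end{proof}

\subsection{Bounded data}

\begin{proof}[Proof of Theorem~\ref{thm:Loo}]
By Lemma~\ref{lem:change}, (iii) means that $c=\gamma a$ almost everywhere for a scalar function $\gamma$. Taking traces shows that this is equivalent to (ii). Proposition~\ref{prop:L1} shows that (ii) implies (i). It remains to construct the stated data when (ii) fails.

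\textbf{Step 1}: choice of the cascade. Proposition~\ref{prop:amplifiers}(a) provides an amplifier $M(p,\cdot,q)$ at some $y_*$. Let $I$ contain $[p,q]$ in its interior. For small $\rho>0$, condition~\eqref{eq:expand} holds with $M_k=M$, $p_k=p$, $q_k=q$ and $\rho_k=\rho$. We can thus take $\delta_k=\delta$ independent of $k$, and let all $S^k$ be dilates of one pattern. Then the ratio $d_k/R_k$ does not depend on $k$.

\textbf{Step 2}: the set $\bigcap_kD_2^k$ is null. Every ball $\B(x,R_k)$ contains a point $z$ of $S_1^k\cup S_3^k$. Otherwise the defining property of $S^k$ and~\eqref{eq:expand2}, applied to the constant solution $y_*+\rho$, would give $y_*+\rho>y_*+\rho$. The ball $\B(z,d_k)$ lies in $\B(x,2R_k)$ and does not meet $D_2^k$. Since $R_k\to0$ and $d_k/R_k$ is constant, $\bigcap_kD_2^k$ has no point of density. It is therefore a null set, and $|E_2^K|\le|D_2^K|\to0$.

\textbf{Step 3}: the datum. Let $u_0$ be equal to $p$ on the bounded set $\bigcup_kD_1^k$ and to $q$ elsewhere. Every $g$ with $\|g-u_0\|_\infty\le\delta$ is $I$-valued and, by Step~2, satisfies the assumptions of Proposition~\ref{prop:cascade}. So it has a continuum of solutions.
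\end{proof}

\subsection{Uniformly continuous data}

\begin{proof}[Proof of Theorem~\ref{thm:BUC}]
Proposition~\ref{prop:BV} shows that (iii) implies (ii). As $\BUC(\R^n)\subseteq\VMO(\R^n)$, (ii) implies (i). Suppose that (iii) fails, and take $y_*$ from Proposition~\ref{prop:amplifiers}(b). We may assume that $I\coloneqq[y_*-\delta,y_*+\delta]$ lies in $O$.

\textbf{Step 1}: choice of the cascade. Put $p_k\coloneqq y_*-2^{-k}\delta$ and $q_k\coloneqq y_*+2^{-k}\delta$, and let $f_k$ be an amplifier at $y_*$ in $(p_k,q_k)$. Choose $\rho_k\in(0,2^{-k-1}\delta)$ and $\Lambda_k>1$ such that $f_k'\ge\Lambda_k$ on $[y_*-2\rho_k,y_*+2\rho_k]$. As $f_k$ is non-decreasing, its $N$-th iterate satisfies
\[
\pm\bigl(f_k^{\circ N}(y_*\pm\rho_{k+1})-y_*\bigr)\ge\min(\Lambda_k^N\rho_{k+1},\,2\rho_k).
\]
This iterate has the form $M_k(p_k,\cdot,q_k)$ with $M_k\in\mathcal M$. For $N=N(k)$ large, \eqref{eq:expand} holds, and we carry out the construction of Section~\ref{sec:cascade}.

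\textbf{Step 2}: the datum. Define $u_0\coloneqq p_k$ on $D_1^k$, $u_0\coloneqq q_k$ on $D_3^k$, and $u_0\coloneqq y_*$ on $\bigcap_kD_2^k$. The union of all these sets is compact, and each $D_1^k$ and $D_3^k$ is relatively open in it. Since $p_k,q_k\to y_*$, the function $u_0$ is continuous on this union. By Tietze's theorem and a cut-off, it extends to an $I$-valued function in $y_*+\Cont_{\mathrm c}(\R^n)$.

The compact sets $D_2^K\supseteq E_2^K$ decrease to a set on which $u_0=y_*$, and $\rho_K\to0$. So~\eqref{eq:vanish} holds with $g=u_0$ by dominated convergence. Proposition~\ref{prop:cascade} gives a continuum of solutions, and they are uniformly continuous by Remark~\ref{rem:range}.
\end{proof}

\subsection{Non-divergence form}

\begin{proof}[Proof of Corollary~\ref{cor:ND}]
For $c=-a'$ we find $b=-(\tr a)\,\hat a'$, and we may take $\Phi_e'=1/(ae\cdot e)$. As $a$ is bounded, the equation is complete. Hence (a) and (b) follow from Theorems~\ref{thm:Loo} and~\ref{thm:BUC}.

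By Lemma~\ref{lem:interior}, for $t>0$ the matrix $a(u)$ is locally H\"older continuous in $(t,x)$ and locally Lipschitz in $x$, and the right-hand side of~\eqref{eq:Q} is locally bounded. Difference quotients give $\nabla^2u,\partial_tu\in\L^2_\loc$, so~\eqref{eq:ND} holds almost everywhere. Linear Schauder theory then shows that $u$ is classical, and by iteration that $u$ is smooth if $a$ is.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

\bibitem{AB} P. Auscher and S. Bechtel, \emph{Existence and uniqueness of weak solutions to quasilinear PDEs with critical data}, arXiv:2605.00439 (2026).

\bibitem{BM} G. Barles and F. Murat, \emph{Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions}, Arch. Rational Mech. Anal. \textbf{133} (1995), 77--101.

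\bibitem{CD} G.-Q. Chen and E. DiBenedetto, \emph{Stability of entropy solutions to the Cauchy problem for a class of nonlinear hyperbolic-parabolic equations}, SIAM J. Math. Anal. \textbf{33} (2001), 751--762.

\bibitem{CP} G.-Q. Chen and B. Perthame, \emph{Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 645--668.

\bibitem{CoP} M.~P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, Invent. Math.; arXiv:2503.14699.

\bibitem{De} F. Delarue, \emph{On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case}, Stochastic Process. Appl. \textbf{99} (2002), 209--286.

\bibitem{DG} F. Delarue and G. Guatteri, \emph{Weak existence and uniqueness for forward--backward SDEs}, Stochastic Process. Appl. \textbf{116} (2006), 1712--1742.

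\bibitem{GGM} P. Germain, T.-E. Ghoul and H. Miura, \emph{On uniqueness for the harmonic map heat flow in supercritical dimensions}, Comm. Pure Appl. Math. \textbf{70} (2017), 2247--2299.

\bibitem{Ke} W.~S. Kendall, \emph{Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence}, Proc. London Math. Soc. (3) \textbf{61} (1990), 371--406.

\bibitem{KiL} S. Kim and K.-A. Lee, \emph{Higher order convergence rates in theory of homogenization II: oscillatory initial data}, arXiv:1701.03395.

\bibitem{Ko} M. Kobylanski, \emph{Backward stochastic differential equations and partial differential equations with quadratic growth}, Ann. Probab. \textbf{28} (2000), 558--602.

\bibitem{KL} H. Koch and T. Lamm, \emph{Parabolic equations with rough data}, Math. Bohem. \textbf{140} (2015), 457--477.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

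\bibitem{LG} J.-F. Le Gall, \emph{Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles}, S\'eminaire de Probabilit\'es XVII, Lecture Notes in Math. 986, Springer, 1983, 15--31.

\bibitem{Li} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{MZZ} J. Ma, J. Zhang and Z. Zheng, \emph{Weak solutions for forward--backward SDEs---a martingale problem approach}, Ann. Probab. \textbf{36} (2008), 2092--2125.

\bibitem{Mu} S. M\"uller, \emph{Variational models for microstructure and phase transitions}, Lecture Notes in Math. 1713, Springer, 1999, 85--210.

\bibitem{Na} N. Nadirashvili, \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{24} (1997), 537--549.

\end{thebibliography}

\end{document}
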